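# Where the evolution of dormancy ends: a maximum principle across mutation regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Blath–Tóbiás individual-based model of dormancy with a compact set of strategies, trait-dependent competition and recurrent mutation. We prove that the population converges to the maximizers of an explicit concave functional. The mutation probability may tend to zero at any rate down to a stretched exponential in the carrying capacity. We assume neither a separation of time scales nor convergence of the ecological dynamics. We also prove global convergence of the deterministic system for any number of strains.

## 1. The question and previous results

Blath and Tóbiás [1] determine when one mutant with dormancy replaces one resident without it. They name recurrent mutation as the next step. The underlying question is: **if every strain may use dormancy and mutations keep arriving, where does evolution end?**

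The best previous results known to me are the following. I cite them from memory.

* **With dormancy.** Blath, Paul and Tóbiás [2] treat power-law mutation rates on a finite trait grid, on the time scale $\log K$. Blath, Paul, Tóbiás and Wilke Berenguer [3], building on Baar and Bovier [4], derive the polymorphic evolution sequence for rare mutations and a local branching criterion. That construction takes convergence of the multi-strain ODE after each invasion as a hypothesis.
* **Stochastic models without dormancy.** Champagnat and Méléard [5, 6] treat mutation probabilities $u\ll 1/(K\log K)$. The papers [7, 8] treat power laws on finite trait spaces. Each fixes one regime and describes bounded intervals of its time scale.
* **Deterministic models without dormancy or mutation.** Lyapunov functions go back to Volterra, MacArthur [9] and Goh [10]. Convergence to an evolutionarily stable state is proved in [11] for finitely many traits and in [12] for a continuum.

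Theorem 1 identifies the endpoint of the stochastic process itself, on a general compact trait space, for rare, power-law and more frequent mutations at once. To my knowledge it is new even without dormancy. Theorem 2 proves the multi-strain convergence property for two large classes of competition matrices.

## 2. Model and results

Let $X\subset\mathbb R^d$ be compact, possibly finite. Fix Lipschitz functions $\lambda,\sigma>0$, $\ \mu,\kappa,s\ge0$ and $0\le p<1$ on $X$, and a Lipschitz kernel $\alpha>0$ on $X^2$.

Each individual has mass $1/K$. The state $\nu=(a,z)$ consists of the trait measures of the active and dormant individuals. The competitive pressure is $P_a(x)=\int\alpha(x,x')\,a(dx')$.

An active individual of trait $x$:

* gives birth to an active individual at rate $\lambda(x)$; the child has trait $x$ with probability $1-u$, and is otherwise a mutant with trait drawn from $M(x,\cdot)$;
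* dies at rate $\mu(x)+(1-p(x))P_a(x)$;
* becomes dormant at rate $s(x)+p(x)P_a(x)$.

A dormant individual dies at rate $\kappa(x)$ and wakes at rate $\sigma(x)$. The model of [1] has two traits, constant $\alpha$, $s=u=0$, and $p=0$ for the resident.

Put
$$r=\lambda-\mu,\qquad q=\frac{\sigma}{\kappa+\sigma},\qquad R=\frac{r-(1-q)s}{1-pq},\qquad f_a=R-P_a .$$
The mean matrix of a rare trait has one negative eigenvalue and determinant $-(\kappa+\sigma)(1-pq)f_a$. Thus $f_a$ has the sign of the invasion fitness.

We assume:

* **(A1)** $R>0$, so each trait is viable alone.
* **(A2)** For some Lipschitz $\omega>0$, the kernel $k(x,x')=\omega(x)\alpha(x,x')$ is symmetric and positive semidefinite.
* **(A3)** $\inf_x M(x,B)>0$ for every nonempty relatively open $B\subset X$.

Assumption (A2) covers constant and Gaussian kernels, also after multiplication by arbitrary positive Lipschitz factors $\varphi_1(x)\varphi_2(x')$. Assumption (A3) covers truncated Gaussian mutation steps of any fixed variance on a box.

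Write $|a|$ for total mass and $\langle a,\varphi\rangle=\int\varphi\,da$. Define
$$Q(a)=\iint k\,da\,da,\qquad \Phi(a)=\langle a,\omega R\rangle-\tfrac12Q(a),\qquad \Phi^*=\max_{a\ge0}\Phi(a),$$
$$\mathcal E=\Big\{\Big(a,\ \frac{s+pR}{\kappa+\sigma}\,a\Big):\ a\ge 0,\ \Phi(a)=\Phi^*\Big\}.$$
If $Q$ is strictly positive definite, as for Gaussian competition, then $\mathcal E$ is a single point.

Distances between measures refer to the bounded-Lipschitz norm $\|\cdot\|$. The initial states are arbitrary, subject to $|a_0|$ being bounded below and $|a_0|+|z_0|$ bounded above by positive constants independent of $K$.

**Theorem 1 (the endpoint of evolution).** *Assume (A1)–(A3). There is $\gamma>0$ with the following property. Let $u=u_K\to0$ with $u\ge\exp(-K^\gamma)$. Put $\ell=\lceil\log(1/u)\rceil$, and let $T=T_K\le e^{\gamma K}$.*

*(a) If $T\gg K/u^2$, then*
$$\operatorname{dist}(\nu_T,\mathcal E)\to0\quad\text{in probability as }K\to\infty.$$
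*When $Ku\ge\ell^{-6}$, it suffices that $T\ge\ell^{17}$.*

*(b) If the number of initial traits is bounded and $T\gg (Ku)^{-1}+\ell^{17}$, then*
$$\frac1T\int_0^T\operatorname{dist}(\nu_t,\mathcal E)\,dt\to0\quad\text{in probability.}$$

The first mutation takes time of order $1/(Ku)$. Hence the time scale in (b) is optimal when $Ku\le\ell^{-17}$, for example for $u=K^{-\vartheta}$ with $\vartheta>1$.

The drift of the process without mutation, which is its large-population limit, is
$$\dot a=(r-s-P_a)a+\sigma z,\qquad \dot z=(s+pP_a)a-(\kappa+\sigma)z. \tag{1}$$
Call an equilibrium *uninvadable* if $f_a\le0$ on $X$.

**Theorem 2 (global ecological dynamics).** *Let $X$ be finite and assume only (A1). Consider a nonnegative solution of (1) with every strain initially present, and with $z_i=0$ whenever $p_i=s_i=0$. For positive weights $\omega_i$, write $k_{ij}=\omega_i\alpha_{ij}$.*

*(a) If $k$ is symmetric for some weights, every limit point is an equilibrium. If also $k$ is positive semidefinite, or there are finitely many equilibria, the solution converges to an uninvadable equilibrium.*

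*(b) If $k+k^{\mathsf T}$ is positive definite for some weights, there is exactly one uninvadable equilibrium, and the solution converges to it.*

Every two-strain system is symmetrizable: take $\omega=(\alpha_{21},\alpha_{12})$.

### Consequences of Theorem 1

**With one resource, evolution maximizes $R$.** For constant $\alpha$ and $\omega=1$, we have $\Phi(a)\le |a|\max R-\alpha|a|^2/2$. The maximizers are therefore the measures of mass $\max R/\alpha$ carried by $\arg\max R$. The invasion condition of [1] is exactly $R_2>R_1$.

For example, let the trait be $p$, with $s=0$, fixed $q<1$ and cost $r=r_0(1-p^2)$. Evolution selects
$$p^*=\frac{1-\sqrt{1-q^2}}{q},$$
provided this value lies in $X$.

**Uniform dormancy does not change the final active diversity.** If $s=0$ and $pq$ is constant, the maximizers are those of the model without dormancy, multiplied by $1/(1-pq)$.

**Trait-dependent dormancy can produce any community.** Let $Q$ be strictly positive definite, $s=\kappa=0$ and $r>0$. Given any probability measure $a'$ on $X$, take $p=1-r/(tP_{a'})$ with $t$ large. Then $f_{ta'}\equiv0$, so $ta'$ is the unique maximizer by (4) below.

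## 3. The structure of the model

Below, $c,C$ denote positive constants depending only on the model and the initial bounds.

### A coordinate unaffected by competition

The key variable is $y=pa+z$. Set
$$\delta=\kappa+(1-p)\sigma>0,\qquad \rho=p+\frac{pr+(1-p)s}{\delta}\ge0 .$$
Substitution gives
$$\rho-p=\frac{s+pR}{\kappa+\sigma},\qquad R=r-s+\sigma(\rho-p).$$
The competition terms cancel in $\dot y$, and (1) becomes
$$\dot a=f_a\,a+\sigma(y-\rho a),\qquad \dot y=\delta(\rho a-y). \tag{2}$$

We use the entropy $h(y,v)=y\log(y/v)-y+v$, with $h(0,v)=v$. For $y,v>0$,
$$(\sqrt y-\sqrt v)^2\le h(y,v)\le (y-v)\log(y/v). \tag{3}$$
The first inequality follows from $\log t\le t-1$ at $t=\sqrt{v/y}$. The right-hand side equals $h(y,v)+h(v,y)$, which gives the second.

### The variational problem

Under (A2), expanding the square and applying Cauchy–Schwarz to $Q$ give
$$\Phi(a')=\Phi(a)+\langle a'-a,\omega f_a\rangle-\tfrac12Q(a'-a),\qquad \|f_{a'}-f_a\|_\infty^2\le C\,Q(a'-a). \tag{4}$$

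For nonempty compact $S\subset X$, let $F(S)$ be the maximum of $\Phi$ over nonnegative measures on $S$. Since $\Phi$ is weakly continuous and $\Phi(a)\le C|a|-c|a|^2$, a maximizer $a^S$ exists and $|a^S|\le C$. Testing with point masses gives $F(S)\ge F_0$ for a constant $F_0>0$.

Write $f^S=f_{a^S}$. The first-order conditions are
$$f^S\le0\ \text{ on }S,\qquad \langle a^S,\omega f^S\rangle=0. \tag{5}$$
By (4) they are also sufficient. Thus $\mathcal E$ is exactly the set of uninvadable equilibria.

### Proof of Theorem 2

Choose $\theta_0>1$ with $\theta_0\max p<1$. Then
$$\frac d{dt}\big(|a|+\theta_0|z|\big)\le C|a|-c|a|^2-c|z|, \tag{6}$$
so solutions are bounded. For $t>0$ we have $a_i>0$, and $y_i>0$ if $\rho_i>0$. If $\rho_i=0$, then $y_i\equiv0$, and we omit the terms containing $y_i$.

Suppose $k$ is symmetric. We correct MacArthur's functional by an entropy:
$$G=\Phi(a)-\sum_i\omega_i\sigma_i\,h(y_i,\rho_ia_i).$$
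By (2), $\partial_{a_i}G=\omega_i\dot a_i/a_i$. Hence, using (3) and boundedness,
$$\dot G=\sum_i\omega_i\Big[\frac{\dot a_i^2}{a_i}+\sigma_i\delta_i(y_i-\rho_ia_i)\log\frac{y_i}{\rho_ia_i}\Big]\ge c\sum_i(\dot a_i^2+\dot y_i^2).$$
Since $G$ is bounded above, the last sum is integrable. It is uniformly continuous, so it tends to zero. Every limit point is therefore an equilibrium.

If there are finitely many equilibria, the solution converges, because its limit set is connected. Suppose the limit has $f_a(i)>0$. Then $a_i,y_i\to0$. But the positive quantity $a_i+\sigma_iy_i/\delta_i$ has derivative $f_a(i)a_i$, which is eventually positive. This contradiction shows that the limit is uninvadable.

Now drop symmetry. For any uninvadable equilibrium $a^*$, define the Volterra-type function
$$V=\sum_i\omega_i\Big[h(a_i^*,a_i)+\frac{\sigma_i}{\delta_i}h(\rho_ia_i^*,y_i)\Big]\ge0.$$
By (2),
$$\dot V=\langle a-a^*,\omega f_a\rangle-\sum_i\omega_i\sigma_ia_i^*\frac{(y_i-\rho_ia_i)^2}{a_iy_i}\le\langle a,\omega f_{a^*}\rangle-Q(a-a^*). \tag{7}$$

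In case (b), $a^*$ exists and is unique. Indeed, the linear complementarity problem $a\ge0$, $ka\ge\omega R$, $a\cdot(ka-\omega R)=0$ has exactly one solution when $k+k^{\mathsf T}$ is positive definite [13]. By (7), $Q(a-a^*)$ is integrable. Uniform continuity gives $a\to a^*$, and then (2) gives $y\to\rho a^*$.

In the symmetric semidefinite case, (4) and (7) give $\dot V\le\Phi(a)-\Phi^*\le0$. Some limit point therefore maximizes $\Phi$, and it is an equilibrium. Choose it as $a^*$. Then $V$ is nonincreasing and tends to zero along a subsequence, so the solution converges. ∎

## 4. Three stochastic estimates

From now on, the assumptions of Theorem 1 hold and $K$ is large. Write $\mathcal L$ for the generator and $f_t=f_{a_t}$.

We will give active individuals weight $1$ and dormant individuals weight $\psi=(1-\xi)q$, with $\xi>0$ small. The contributions of one individual to the drift of the total weight are then
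$$(1-pq)f_a-\xi q(s+pP_a)\quad\text{(active)},\qquad \xi\sigma\quad\text{(dormant)}. \tag{8}$$

**Lemma 3 (confinement).** *There is $m>0$ such that the exit time $\tau$ from*
$$\mathcal K=\{|a|\ge m,\ |a|+|z|\le1/m\}$$
*satisfies $\mathbb P(\tau\le e^{cK})\to0$.*

*Proof.* While the mass is bounded, a linear functional $U$ with bounded weights has jumps $O(1/K)$ at total rate $O(K)$. Suppose $U_0\le l_0$, and that the drift of $U$ is at most a negative constant on $\{l_0\le U\le l_1\}$.

For small fixed $\vartheta>0$, Taylor expansion gives $\mathcal Le^{\vartheta KU}\le0$ in this strip. Below the strip, $\mathcal Le^{\vartheta KU}\le CKe^{\vartheta Kl_0}$. By optional stopping, $U$ exceeds $l_1$ by time $t$ with probability at most
$$(1+CKt)e^{-\vartheta K(l_1-l_0)}.$$

Apply this three times, each time stopping if an earlier bound fails.

1. By (6), it bounds $|a|+\theta_0|z|$ from above.
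2. By (8) and (A1), for small $\xi$ the functional $U'=|a|+\langle z,\psi\rangle$ has drift at least $cU'$ when $U'$ is small. Taking $U=-U'$ bounds it from below.
3. The drift of $|a|$ is at least $c|z|-C|a|$. By step 2, this exceeds a positive constant when $|a|$ is small. Take $U=-|a|$.

Mutation affects none of these three drifts. ∎

Partition the population into *clones*. Initially there is one clone per trait. Each mutant founds a new clone, and every other child belongs to its parent's clone.

**Lemma 4 (growth).** *Fix $\beta>0$ and start from any state in $\mathcal K$.*

*(a) For a living clone of trait $x$, let $\theta=\tau\wedge\inf\{t:f_t(x)<\beta\}$. There is $b=b(\beta)>0$ such that*
$$\mathbb P(\text{the clone dies by time }\theta)\le1-b,\qquad \mathbb P(\theta>t,\ \text{the clone is alive at }t)\le b^{-1}Ke^{-bt}.$$

*(b) For nonempty open $B\subset X$, let $\theta=\tau\wedge\inf\{t:\inf_Bf_t<\beta\}$. There is $b=b(\beta,B)>0$ such that*
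$$\mathbb P(\theta>t)\le (bu)^{-1}e^{-b\min(1,Ku)t}.$$

*Proof.* Let $Z$ be the unscaled total weight of the clone in (a), or of all individuals with traits in $B$ in (b). Choose $\xi$ small in terms of $\beta$.

Before $\theta$, events other than mutant births change $Z$ by at most $1$, at total rate at most $CZ$. By (8) and $u\to0$, they give drift at least $b_1Z$ for some $b_1>0$. In (a), mutant births do not change $Z$. In (b), they add $1$ at rate at least $b_1Ku$, after decreasing $b_1$ and using (A3).

Put $\phi=1/(Z+L)$. A jump of size $j$ changes $\phi$ by
$$-j\phi^2+\frac{j^2\phi^2}{Z+L+j}\le\Big(-j+\frac{j^2}{L}\Big)\phi^2.$$
So there is $L_0\ge1$ such that, for $L\ge L_0$ and before $\theta$,
$$\mathcal L\phi\le-\tfrac12b_1Z\phi^2\ \text{ in (a)},\qquad \mathcal L\phi\le-\tfrac12b_1(Z+Ku)\phi^2\ \text{ in (b)}.$$

In (a), take $L=L_0$. The stopped process $\phi$ is a supermartingale, so the extinction probability is at most $L/(L+\min\psi)<1$. While the clone lives, $Z\phi$ is bounded below, so $\mathcal L\phi\le-b\phi$. Since $\phi\ge1/(L+K/m)$, the second bound follows.

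In (b), take $L=L_0+Ku$. Then $(Z+Ku)\phi\ge\min(1,Ku)/(L_0+1)$, and $\phi_0/\phi_t\le1+1/(mu)$ before $\tau$. The same supermartingale argument applies. ∎

The function $G$ of Section 3 is singular at rare traits. We now construct a version that tolerates arbitrarily many of them. Put $\varepsilon=\ell^{-20}$.

**Lemma 5 (energy).** *There are functions $G$ and $H,D\ge0$ of the state, depending on $K$, such that on $\mathcal K$,*
$$G=\Phi(a)-H+O(\varepsilon),\qquad H\le C\min(D,\log\ell), \tag{9}$$
$$\|y-\rho a\|\le C(\sqrt H+\varepsilon),\qquad \langle a,|f_a|\rangle\le C(\sqrt D+\varepsilon). \tag{10}$$
*Call a time interval **regular** if it ends before $\tau$ and, for all $t\le t'$ in it,*
$$G_{t'}-G_t\ge\int_t^{t'}D_v\,dv-\frac1\ell, \tag{11}$$
$$\|f_{t'}-f_t\|_\infty\le C\int_t^{t'}\min(1,\sqrt{D_v})\,dv+\frac1\ell. \tag{12}$$
*If $\gamma$ is small enough, then from any state in $\mathcal K$ and for any $W\le\ell^{17}$,*
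$$\mathbb P(W<\tau,\ [0,W]\text{ is not regular})\le u^2 .$$

*Proof.* **Construction.** Partition $X$ into $J\le C\varepsilon^{-d}$ nonempty Borel cells $X_j$ of diameter at most $\varepsilon$. Choose $x_j\in X_j$, and put
$$\zeta=\varepsilon/J,\qquad A_j=a(X_j)+\zeta,\qquad Y_j=y(X_j)+\zeta,\qquad \rho_j=\rho(x_j)+\varepsilon.$$
Let $\omega_j,\sigma_j,\delta_j,R_j$ be the values at $x_j$. Define
$$\bar f_j=R_j-\sum_i\alpha(x_j,x_i)A_i,\qquad g_j=\bar f_j+\sigma_j\Big(\frac{Y_j}{A_j}-\rho_j\Big),\qquad \Lambda_j=\log\frac{Y_j}{\rho_jA_j}.$$
Then $f_a=\bar f_j+O(\varepsilon)$ on $X_j$, and $|\Lambda_j|\le C\log\ell$. Set
$$H=\sum_j\omega_j\sigma_jh(Y_j,\rho_jA_j),\qquad G=\sum_j\omega_jR_jA_j-\frac12\sum_{i,j}k(x_i,x_j)A_iA_j-H,$$
$$D=\sum_j\omega_j\Big[\tfrac12g_j^2A_j+\sigma_j\delta_j(Y_j-\rho_jA_j)\Lambda_j\Big].$$

Lipschitz continuity and (3) give (9). By (3) and Cauchy–Schwarz,
$$\sum_j|Y_j-\rho_jA_j|\le C\sqrt H,\qquad \sum_j|g_j|A_j\le C\sqrt D. \tag{13}$$
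Since $\bar f_jA_j=g_jA_j-\sigma_j(Y_j-\rho_jA_j)$, these imply (10).

**Drift without mutation.** Integrating (2) over $X_j$ gives
$$\dot A_j=g_jA_j+e_j,\qquad \dot Y_j=\delta_j(\rho_jA_j-Y_j)+e_j',$$
where $|e_j|+|e_j'|\le C\big(\varepsilon(A_j+Y_j)+\zeta\big)$. By symmetry of $k$,
$$\partial_{A_j}G=\omega_jg_j,\qquad \partial_{Y_j}G=-\omega_j\sigma_j\Lambda_j.$$

Although $g_j$ may be large, its error term can be absorbed. Since $Y_j\le C(1+|g_j|)A_j$ and $\zeta\le A_j$,
$$|g_je_j|\le C\varepsilon(1+g_j^2)A_j+C\zeta|g_j|\le\tfrac12g_j^2A_j+C(\varepsilon A_j+\zeta).$$
Also $\sum_j|\Lambda_je_j'|\le C\varepsilon\log\ell$. Hence the derivative of $G$ along (2) is at least $D-C\varepsilon\log\ell$.

**Noise and mutation.** Where $A_j,Y_j\ge\zeta$ and the total mass is bounded, the first and second partial derivatives of $G$ are at most $\ell^N$ in absolute value, for some $N=N(d)$. Each jump changes at most two coordinates, each by at most $1/K$. Jumps occur at rate $O(K)$ and mutations at rate $O(Ku)$.

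Choose $\gamma$ so that $K\ge\ell^{2N+60}$. Since $u\le e^{1-\ell}$, Taylor's formula gives
$$\mathcal LG\ge D-C\varepsilon\log\ell-C\ell^N(u+1/K)\ge D-C\varepsilon\log\ell. \tag{14}$$
The drift of $P_a(x_i)$ is bounded, and equals $\sum_j\alpha(x_i,x_j)\dot A_j+O(\varepsilon+u)$. By (13),
$$|\mathcal LP_a(x_i)|\le C\min(1,\sqrt D)+C\varepsilon. \tag{15}$$

We use the Bernstein–Freedman inequality [14]. A martingale starting at zero, with jumps bounded by $j_0$ and predictable bracket bounded by $v_0$, exceeds $x$ in absolute value at some time with probability at most $2\exp(-x^2/(2v_0+2j_0x))$.

Stop the martingale parts of $G$ and of the $P_a(x_i)$ at $W\wedge\tau$. They satisfy $j_0\le C\ell^N/K$ and $v_0\le C\ell^{2N+17}/K\le C\ell^{-43}$. All of them stay within $\varepsilon$ of zero, except with probability at most $2(J+1)e^{-c\ell^3}\le u^2$.

On that event, integrate (14) and (15), and use that $P_a$ is uniformly Lipschitz in the trait. The accumulated errors are $O(\ell^{17}\varepsilon\log\ell)=o(1/\ell)$. This gives (11) and (12). ∎

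## 5. Proof of Theorem 1

### Reduction to the energy

Suppose a state in $\mathcal K$ has $G\ge\Phi^*-2\Delta$. By (9), both $\Phi^*-\Phi(a)$ and $H$ are at most $2\Delta+o(1)$. For small $\Delta$, compactness places $a$ near a maximizer of $\Phi$. By (10), the measure $z-(\rho-p)a=y-\rho a$ is small. So the state is near $\mathcal E$.

By Lemma 3, it therefore suffices to show, for each fixed $\Delta>0$, that
$$e(t):=\mathbb P(t<\tau,\ G_t<\Phi^*-2\Delta)$$
tends to zero at $t=T$ in part (a), and on average over $[0,T]$ in part (b).

### Blocks

For $w\in\{\ell^2,\ell^8\}$, a *block* is an interval of length $W=w^2\ell$. We divide it into $w\ell$ *slots* of length $w$.

**Lemma 6.** *Fix $\eta>0$. Let a block be regular and let $S\subset X$ be nonempty and compact. Suppose that for each $x\in S$, every slot contains a time with $f_t(x)\le2\eta$. Then, for large $K$,*
$$G_{\rm end}\ge F(S)-C\eta.$$

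*Proof.* By (9) and (11), the integral of $D$ over the block is at most $C\log\ell$. Some slot therefore has $\int D\le C\log\ell/(w\ell)$.

By (12) and Cauchy–Schwarz, $f$ varies on this slot by at most $C\sqrt{\log\ell/\ell}+1/\ell=o(1)$, uniformly in the trait. The slot also contains a time $t$ with $D_t=o(1)$. At that time $f_t\le3\eta$ on $S$. By (4), (9) and (10),
$$F(S)\le\Phi(a_t)+\langle a^S-a_t,\omega f_t\rangle\le G_t+C\eta+o(1).$$
Finally, (11) gives $G_{\rm end}\ge G_t-1/\ell$. ∎

Passing to subsequences, we may assume that one of the next two cases holds for all $K$.

### Case 1: $Ku\ge\ell^{-6}$

Take $w=\ell^8$, so $W=\ell^{17}$. Cover $X$ by finitely many open balls on each of which $f_a$ oscillates by at most $\eta$, uniformly over $\mathcal K$.

Fix $t\ge W$ and consider the block $[t-W,t]$. By Lemma 4(b), the probability that a given slot ends before $\tau$ and has $\inf_Bf\ge\eta$ throughout, for a given ball $B$, is at most $b^{-1}e^{\ell-b\ell^2}$.

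Take a union bound over slots and balls, and apply Lemma 5. Outside an event of probability $o(1)$, either $\tau\le t$ or Lemma 6 applies with $S=X$. Choosing $C\eta<2\Delta$, we obtain
$$\sup_{t\ge\ell^{17}}e(t)\to0.$$
This proves both parts of the theorem in Case 1.

### Case 2: $Ku<\ell^{-6}$

Here the errors in (11) cannot simply be summed, because the wait between mutations may be far too long. We will charge energy losses to mutations and clone extinctions instead of to elapsed time. Each clone dies only once, so the average loss per mutation will be arbitrarily small. Away from the optimum, the expected gain per mutation will be bounded below.

**Proposition 7.** *Suppose $KuT\to\infty$. Uniformly over initial states in $\mathcal K$ with $O(KuT)$ traits,*
$$\frac1T\int_0^Te(t)\,dt\to0.$$

*Proof.* Take $w=\ell^2$ and $W=\ell^5$. Put
$$\pi=KuW\le1/\ell,\qquad n=\lceil T/W\rceil.$$
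Then $n\pi\sim KuT\to\infty$, and $K\le e^\ell$. Fix $\eta>0$, small in terms of $\Delta$.

**Step 1: classifying blocks.** Among the first $n$ consecutive blocks, consider those starting before $\tau$. Call a block *good* if it is regular and no clone lives through one of its slots with $f\ge\eta$ at its trait throughout that slot. Otherwise call it *bad*.

At most one of these blocks contains $\tau$, and there are at most $K/m$ clones before $\tau$. Lemmas 4(a) and 5 give
$$\mathbb EN_{\rm bad}\le1+n\big(u^2+Cb^{-1}\ell^3K^2e^{-b\ell^2}\big)=o(n\pi). \tag{16}$$

A good block is *quiet* if it contains no mutation and no clone extinction. Otherwise it is *busy*. The number of busy blocks is at most the initial number of clones plus twice the number of mutations before $nW\wedge\tau$. Thus
$$\mathbb EN_{\rm busy}\le Cn\pi, \tag{17}$$
with $C$ independent of $\eta$.

During a quiet block, the set $S$ of living traits is constant. Lemma 6 gives
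$$G_{\rm end}\ge F(S)-C\eta. \tag{18}$$
Call a block *suboptimal* if its predecessor is quiet with $F(S)\le\Phi^*-\Delta$. This property is determined at the start of the block.

**Step 2: a suboptimal block can gain energy.** We claim that there is $\chi\in(0,1)$, depending on $\Delta$ but not on $\eta$, with the following property. Given the past, a suboptimal block has probability at least $\chi\pi$ of being either bad, or busy with an increase of $G$ by at least $\chi$. Call the latter outcome a *success*.

By (4) and (5),
$$\Delta\le\Phi^*-F(S)\le\langle a^X,\omega f^S\rangle .$$
The functions $f^S$ are uniformly Lipschitz. Hence, for $\beta=c\Delta$, there is a ball $B$ of radius $c\beta$ on which $f^S\ge4\beta$. By (A3) and compactness, mutations into $B$ occur before $\tau$ at rate at least $c_\Delta Ku$, where $c_\Delta>0$ does not depend on the centre of $B$.

If the block is bad with conditional probability at least $\pi$, the claim holds. Otherwise, with probability at least $1-C\pi\ge\frac12$, its first half contains neither $\tau$ nor a mutation. By the compensation formula, with probability at least $c_\Delta\pi/4$ the first mutation occurs in the first half, no later than $\tau$, and has a trait $x\in B$.

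If this mutation occurs at $\tau$, the block is bad. Otherwise apply Lemma 4(a) to the new clone, with $b=b(\beta)$. With conditional probability at least
$$b-b^{-1}Ke^{-b\ell^2}-C\pi\ge b/2,$$
the time $\theta$ of that lemma arrives within $\ell^2$ time units, and no second mutation occurs in the block before $\tau$.

Suppose this happens and the block is good. Then $f_t(x)<\beta$ at some time in the block. Throughout the block, $a_t$ is supported on $S\cup\{x\}$. Moreover, (9), (11) and (18) give $\Phi(a_t)\ge F(S)-C\eta$. Expanding about $a^S$ with (4) and (5) yields
$$\big(f_t(x)-f^S(x)\big)^2\le C\big(\eta+a_t(\{x\})\big). \tag{19}$$

Take $\eta$ so small that $C\eta\le\beta^2$ in (19). Since $f^S(x)>0$, we have $x\notin S$. So $f_t(x)\ge3\beta$ at the start of the block.

By (12), $f_t(x)$ must spend time at least $c\beta$ in $[\beta,2\beta]$ on its way down. At those times, (19) gives $a_t(\{x\})\ge c\beta^2$, and then (10) gives $D_t\ge c\beta^6$. By (11), the block increases $G$ by at least $c\beta^7-1/\ell$.

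This proves the claim. Summing it over blocks gives
$$\chi\pi\,\mathbb EN_{\rm sub}\le\mathbb EN_{\rm success}+\mathbb EN_{\rm bad}. \tag{20}$$

**Step 3: the energy balance.** The function $G^+=\max(G,0)$ lies in $[0,C]$ on $\mathcal K$. Sum its increments over the blocks that end before $\tau$.

* A bad block contributes at least $-C$.
* A busy block contributes at least $-1/\ell\ge-\eta$.
* A success contributes at least $\chi$, since it starts with $G\ge F_0-C\eta>0$.
* A maximal run of quiet blocks contributes at least $-C\eta$, **whatever its length**. Indeed, its trait set $S$ is constant, so it starts with $G\le F(S)+C\varepsilon$ and ends with (18).

There are at most $1+N_{\rm busy}+N_{\rm bad}$ such runs. Therefore
$$\chi N_{\rm success}\le C(1+N_{\rm bad})+C\eta N_{\rm busy}.$$
Together with (16), (17) and (20), this gives
$$\limsup_{K\to\infty}\frac{\mathbb EN_{\rm sub}}n\le\frac{C\eta}{\chi^2}.$$

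**Step 4: conclusion.** Consider a good block that follows a quiet block and is not suboptimal. By (11) and (18), throughout this block
$$G\ge\Phi^*-\Delta-C\eta\ge\Phi^*-2\Delta.$$
The number of remaining blocks is at most $1+N_{\rm sub}+2N_{\rm bad}+N_{\rm busy}$. Since $\pi\to0$,
$$\limsup_{K\to\infty}\frac1T\int_0^Te(t)\,dt\le\frac{C\eta}{\chi^2}.$$
Let $\eta\downarrow0$. ∎

Proposition 7 proves part (b).

For part (a), restart the process at time $T$, on the event $T<\tau$. It then has at most $K/m$ traits, so Proposition 7 applies with horizon $1/u$. It gives
$$u\int_T^{T+1/u}e(t)\,dt\to0. \tag{21}$$

The process stopped at $\tau$ has jump rate at most $\Gamma=CK$. It is therefore a discrete-time Markov chain run by an independent Poisson clock of rate $\Gamma$. By Pinsker's inequality and (3), the Poisson laws with means $\Gamma T\le\Gamma t$ have total variation distance at most $\Gamma(t-T)/\sqrt{\Gamma T}$. Hence
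$$\sup_{T\le t\le T+1/u}|e(t)-e(T)|\le C\sqrt{\frac K{u^2T}}\to0 .$$
With (21), this gives $e(T)\to0$ and completes the proof of Theorem 1. ∎

## 6. Scope

I have not optimized $\gamma$, the exponent $17$, or the time $K/u^2$ in part (a). Theorem 1 does not cover competition kernels violating (A2), mutation kernels violating (A3), or waking rates that depend on competition. Some restriction on the competition kernel is necessary, since bistability and rock–paper–scissors dynamics already occur without dormancy.
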